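\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\sB{{\cal B}}
\newcommand\sE{{\cal E}}
\newcommand\sI{{\cal I}}
\newcommand\sO{{\cal O}}
\newcommand\sR{{\cal R}}
\newcommand\sU{{\cal U}}
\newcommand\sV{{\cal V}}
\newcommand\comp{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bF{{\mathbb F}}
\newcommand\gm{{\mathfrak m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Very Ample Vector Bundles and\\ Branched Coverings of del Pezzo Manifolds}
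\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-0.4in}\section*{Introduction}

A branched covering $f:X\to Y$ of complex projective manifolds splits $f_*\sO_X$ as $\sO_Y\oplus\sE^*$, and the positivity of $\sE$ governs the topology of $X$. For $Y=\bP_n$ the bundle $\sE$ is ample (Lazarsfeld [La80]). After work of Manivel [Ma97] and Kim and Manivel [KM99], Du and Fang [DF26] have extended this to all rational homogeneous $Y$ with $b_2=1$. Less is known on other Fano manifolds. Peternell and Sommese proved that $\sE$ is spanned on del Pezzo manifolds of degree at least $5$ [PS00]. In [PS02] they found a covering of the quintic threefold $V_5$ for which $\sE$ is not ample, and showed that on $V_5$ ampleness can be tested on lines. They asked whether such a test holds on other Fano manifolds, and whether a Fano manifold all of whose coverings have ample $\sE$ must be homogeneous [PS02, Problems 5.2 and 5.4].

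Here we treat every del Pezzo manifold $Y$ with $b_2=1$ and degree at least $3$: all smooth cubics, intersections of two quadrics and linear sections of $G(2,5)$ of dimension $n\geq 3$. We prove two theorems.

\smallskip
{\it If $\sE$ is ample on every line of $Y$, then $\sE$ is very ample} (2.3).

\smallskip
{\it If $n\geq 4$, then $\sE$ is very ample for every covering of $Y$} (4.5).

\smallskip
\noindent The first answers Problem 5.2 for these manifolds, and strengthens the theorem of [PS02] even for $V_5$. The second answers Problem 5.4 in the negative: the bases previously known to have this property were, as far as we know, all homogeneous (compare the account in [CO26]). The bounds on the degree and on the dimension in (4.5) cannot be lowered (2.1). As applications we obtain a Barth--Lefschetz theorem and the very ampleness of the ramification divisor (sect.~5). In dimension $3$ we reduce the test to a general line and the non-free lines inside the branch locus (3.4). We do not know whether the latter are really needed.

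The first theorem is proved by linkage. A criterion of the same shape is known for Ulrich bundles (Lopez and Sierra [LS21]), but $\sE$ need not even be $0$-regular. For the second theorem we pass from the general line to the others by a theorem of Koll\'ar on direct images [Ko86]. This works for all lines except certain degenerate lines on special cubics, which we handle in sect.~4 by reduction modulo $p$. Frobenius neighbourhoods of subvarieties were used by Mallory [Ma25] and by Cheng and \"Ozavc{\i} [CO26] to obstruct the ampleness of the bundle of the Frobenius morphism. That bundle is not ample on a cubic fourfold containing a plane [Ma25], so we cannot hope to show that the neighbourhoods have no unexpected sections. We show instead that these sections are killed by a fixed function, in the manner of the test elements of Hochster and Huneke.

\tableofcontents

\section{Preliminaries}

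\begin{notation}{\rm A {\it covering} is a finite surjective morphism $f:X\to Y$ of degree $d\geq2$ between connected complex projective manifolds. Its bundle is $\sE=\sE_f=(f_*\sO_X/\sO_Y)^*$, so that
$$f_*\sO_X=\sO_Y\oplus\sE^*,\qquad f_*\omega_{X/Y}=\sO_Y\oplus\sE .$$
We say that $\sE$ {\it separates} a finite subscheme $Z\subset Y$ if $H^0(Y,\sE)\to H^0(Z,\sE_Z)$ is onto. If $\sE$ separates all subschemes of length $2$, then $\sE$ is very ample, i.e., $\sO_{\bP(\sE)}(1)$ is very ample. For a Gorenstein curve $C\subset Y$ we put
$$h(C)=h^0(C,\sE^*_C)=h^1(C,\sE\otimes\omega_C).$$
If $C\simeq\bP_1$, then $h(C)=h^0(\sO_{f^{-1}(C)})-1$, and this vanishes exactly when $\sE_C$ is ample.}
\end{notation}

\begin{notation}{\rm $Y$ denotes a del Pezzo manifold of dimension $n\geq3$ with $b_2=1$. By this we mean that $-K_Y=(n-1)H$, where $H=\sO_Y(1)$ is the ample generator of ${\rm Pic}(Y)$. Unless we say otherwise, the degree $\delta=H^n$ is at least $3$. Then $H$ is very ample, and $Y$ is a cubic, an intersection of two quadrics, or a linear section of $G(2,5)$, according as $\delta=3,4,5$ [Fu90].}
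\end{notation}

\begin{lemma} Let $f:X\to Y$ be a covering.
\begin{enumerate}
\item $H^0(\sE^*)=0$, and $H^i(\sE^*(-k))=0$ for $i<n$, $k>0$. Dually, $H^i(\sE(k))=0$ for $i>0$, $k\geq 2-n$.
\item For every curve $C\subset Y$ the restriction $H^1(Y,\sE^*)\to H^1(C,\sE^*_C)$ is injective.
\end{enumerate}
\end{lemma}

\proof (1) follows from the connectedness of $X$ and Kodaira vanishing on $X$.

(2) We may take $C$ integral. Let $D_i$ be the normalizations of the components of $f^{-1}(C)$. If the restriction has a kernel, then the kernel of ${\rm Pic}^0(X)\to\prod{\rm Pic}^0(D_i)$ has positive dimension. By duality we get a non-constant map from $X$ to an abelian variety which contracts all $D_i$. The pull-back $M$ of an ample class satisfies $M\cdot f^*[C]=0$ and $M\cdot(f^*H)^{n-1}>0$. This is impossible, since $[C]$ is a positive multiple of $H^{n-1}$. \qed

\begin{lemma} Let $L$ be any line of the ambient projective space. The general surface section of $Y$ by a linear space containing $L$ is a smooth del Pezzo surface of degree $\delta$.
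\end{lemma}

\proof Off $L$ this is Bertini's theorem. At a point of $L\cap Y$, the differentials of the linear forms vanishing on $L$ span a space of dimension at least $n-1$. So it is a condition of codimension at least $2$ for $n-2$ such forms to be dependent there, whereas $\dim L\cap Y\leq1$. \qed

\begin{notation}{\rm By (1.4), the normal bundle $N$ of a line $l\subset Y$ is an extension of $\sO(1)^{n-2}$ by $\sO(-1)$. Hence either $N=\sO(1)^{n-3}\oplus\sO^2$, and $l$ is {\it free}, or $N=\sO(1)^{n-2}\oplus\sO(-1)$, and $l$ is {\it special}. The Hilbert scheme $T$ of lines is therefore smooth of dimension $2n-4$. Let $q:\sU\to T$ be the universal line and $e:\sU\to Y$ the evaluation. The cokernel of $de$ at $(y,l)$ is $H^1(N(-y))$. So $e$ is smooth along free lines and has corank $1$ along special lines.

The fibre $e^{-1}(y)$ is the scheme of lines through $y$. It is cut out by two equations in $\bP_{n-1}$ if $\delta=3,4$, and by $6-n$ bilinear equations in $\bP_1\times\bP_2$ if $\delta=5$. It is never empty, and it is connected if $n\geq4$. Thus $T$ is irreducible for $n\geq 4$. For $n=3$ the irreducibility of $T$ is classical, see [KPS18].}
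\end{notation}

\section{Ampleness on lines and very ampleness}

We begin with the examples that limit what can be true. The first is that of [PS02, 2.1] when $\delta=5$.

\begin{example}{\rm (1) Let $n=3$. Suppose that only finitely many lines pass through each point of $Y$. This holds for the general cubic. It always holds for $\delta=4,5$, since otherwise $Y$ would contain a plane or a quadric surface. Then $e:\sU\to Y$ is a covering, of degree $6,4,3$ for $\delta=3,4,5$. It is \'etale along $q^{-1}([l])$ for a free line $l$, so this fibre is a connected component of $e^{-1}(l)$. Hence $h(l)\neq0$, and $\sE_e$ is not ample.

(2) Let $\delta\leq2$, with $n$ arbitrary. The double covering branched along a smooth member of $|2H|$ has $\sE=H$, which is not very ample.}
\end{example}

Let $\Sigma$ be a smooth surface section of $Y$ and $\Gamma\in|-K_\Sigma|$. If $\delta=3$, we also allow $\Sigma$ to be a plane not contained in $Y$, with $\Gamma=\Sigma\cap Y$. In both cases $\Gamma$ is anticanonical on $\Sigma$ and is cut out on $Y$ by $n-1$ hyperplanes. Non-zero effective divisors $C,C'$ on $\Sigma$ with $C+C'=\Gamma$ are called {\it linked}.

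\begin{lemma} If $C$ and $C'$ are linked, then the cokernel of $H^0(Y,\sE)\to H^0(C,\sE_C)$ has dimension $h(C')$. In particular $h$ takes the same value on all curves linked to $C$.
\end{lemma}

\proof The Koszul complex of $\Gamma$ and (1.3)(1) give $h(\Gamma)=0$, that is $H^1(\sE_\Gamma)=0$. They also give an exact sequence
$$H^0(Y,\sE)\longrightarrow H^0(\Gamma,\sE_\Gamma)\stackrel{\gamma}{\longrightarrow}H^{n-1}(Y,\sE\otimes K_Y).$$
Here $\omega_\Gamma=\sO_\Gamma$, and the Gysin map $\gamma$ is Serre dual to the restriction $H^1(Y,\sE^*)\to H^1(\Gamma,\sE^*_\Gamma)$. Adjunction on $\Sigma$ yields
$$0\to\sE\otimes\omega_{C'}\to\sE_\Gamma\to\sE_C\to0 .$$
The restriction of $\gamma$ to $H^0(\sE\otimes\omega_{C'})$ is dual to $H^1(Y,\sE^*)\to H^1(C',\sE^*_{C'})$. It is therefore onto, by (1.3)(2). Consequently $H^0(Y,\sE)$ and $H^0(\Gamma,\sE_\Gamma)$ have the same image in $H^0(C,\sE_C)$. The cokernel is $H^1(\sE\otimes\omega_{C'})$, because $H^1(\sE_\Gamma)=0$. \qed

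\begin{theorem} Let $f:X\to Y$ be a covering of a del Pezzo manifold with $b_2=1$, dimension $n\geq3$ and degree $\delta\geq3$. The following are equivalent:
\begin{enumerate}
\item $\sE$ is ample on every line of $Y$;
\item $\sE$ is ample;
\item $\sE$ is very ample;
\item $\sE$ separates every subscheme of length $2$.
\end{enumerate}
\end{theorem}

\proof Only (1) $\Rightarrow$ (4) needs an argument. Assume (1). Then $h(D)=0$ for every reduced union $D$ of lines. Let $Z\subset Y$ have length $2$, and let $L$ be the line spanned by $Z$.

(I) Suppose $\delta=3$. Every line $l\subset Y$ lies on a smooth cubic surface section, hence in a plane which meets $Y$ in three distinct lines. By (2.2), the map $H^0(Y,\sE)\to H^0(l,\sE_l)$ is onto, and $h(C)=0$ for every conic $C$ linked to $l$. If $L\subset Y$, we are done, as $\sE_L$ is ample.

Otherwise write $L\cap Y=Z+y$ as a divisor on $L$, and choose a line $l\subset Y$ through $y$. The plane spanned by $L$ and $l$ meets $Y$ in $l+C$, where $C$ is a conic with $C\cap L=Z$. The ideal of $Z$ in $C$ is $\sO_C(-1)=\omega_C$. So $h(C)=0$ shows that $\sE_C$ separates $Z$. Since $h(l)=0$, the sections of $\sE_C$ extend to $Y$ by (2.2).

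(II) Suppose $\delta=4,5$. By (1.4), $Z$ lies on a smooth surface section $S$. This is the blow-up of $\bP_2$ in $9-\delta$ points, with exceptional curves $E_i$. Let $A$ be the pull-back of a line, and choose $C\in|A|$ containing $Z$. The class $-K_S-A=2A-\sum E_i$ is represented by a line if $\delta=4$, and by two distinct lines if $\delta=5$. Hence $H^0(Y,\sE)\to H^0(C,\sE_C)$ is onto by (2.2).

The curve $C$ is a nodal tree of smooth rational curves, of classes $A$, $A-E_i$, $A-E_i-E_j$ or $E_i$. Each of these classes contains a reduced union of lines. Moreover, if $C_1$ is a component of $C$, all members of $|C_1|$ are linked to one and the same curve. By (2.2) we get $h(C_1)=0$. So $\sE$ is ample on all components of $C$.

It follows that $\sE_C$ is spanned and that sections on a connected subcurve extend to $C$. Take the smallest connected subcurve containing $Z$. If it is irreducible, we are done. If not, write it as $C_1\cup C_2$, where $C_1$ is an end component meeting $C_2$ in the node $o$. Then $Z\cap C_2$ has length $1$, and the value of a section there can be prescribed. The ideal of $Z\cap C_2$ in $Z$ is a quotient of length $1$ of $\sO_{C_1}(-o)$. Since $\sE_{C_1}(-o)$ is spanned, the sections vanishing on $C_2$ supply the remaining values on $Z$. \qed

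\section{The restriction to lines}

The first lemma is a simple instance of the Lefschetz property for families of curves studied by Koll\'ar [Ko14].

\begin{lemma} If $n\geq4$, the general line of $Y$ has irreducible preimage in $X$.
\end{lemma}

\proof Let $Y^\circ$ be the complement of the branch divisor $B$. Choose a dense open set $T'\subset T$ over which $\sU'=q^{-1}(T')\cap e^{-1}(Y^\circ)$ is a topological fibre bundle, with fibres $l^\circ=l\cap Y^\circ$. The general fibre of $e$ is smooth and connected, hence irreducible. Thus $\pi_1(\sU')\to\pi_1(Y^\circ)$ is onto, and the image of $\pi_1(l^\circ)$ in $\pi_1(Y^\circ)$ is a normal subgroup.

The general line is free, so it is transversal to $B$. It meets every component of $B$, since ${\rm Pic}(Y)=\mathbb Z$. Our normal subgroup therefore contains a meridian of each component. As $Y$ is simply connected, it is all of $\pi_1(Y^\circ)$. \qed

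If $l$ is special, then $e^{-1}(y)$ is, near $[l]$, a hypersurface in $\comp^{n-2}$ whose equation has no linear term.

\begin{definition}{\rm A line $l$ is {\it ordinary} if it is free, or if it is special and the quadratic part of this equation has rank at least $2$ for general $y\in l$. Otherwise $l$ is {\it degenerate}.}
\end{definition}

\begin{proposition} Suppose that the general line has connected preimage in $X$. Then $f^{-1}(l)$ is connected for all lines $l$, and $\sE_l$ is ample for all ordinary lines.
\end{proposition}

\proof Put $W=X\times_Y\sU$. The map $\varphi:W\to T$ is flat and projective, with fibres $f^{-1}(l)$. The scheme $W$ is Gorenstein, and it is smooth over the open set of free lines. So the general fibre of $\varphi$ is smooth and connected, and $W$ is integral. Since $T$ is smooth, all fibres are connected.

Let $l$ be ordinary and $y\in l$ general. We claim that $W$ has rational singularities at the points over $(y,l)$. For $l$ free this is clear. For $l$ special, the Morse lemma with parameters puts $e$ into the local analytic form
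$$(y',w_1,\dots,w_{n-2})\mapsto\big(y',\,w_1w_2+\psi(y',w_3,\dots,w_{n-2})\big),\qquad y'\in\comp^{n-1}.$$
Thus $W$ is locally a hypersurface $w_1w_2=\chi$, where $\chi$ is a function on $X\times\comp^{n-4}$. It is not identically zero, since $f$ is dominant. Such a hypersurface is smooth or is the total space of a deformation of a surface singularity $A_k$. It has rational singularities by [El78].

Now let $\pi:\widetilde W\to W$ be a resolution. For a surjection $\Phi:\widetilde W\to T$ of projective manifolds with connected fibres and relative dimension $1$, one has $R^1\Phi_*\omega_{\widetilde W}=\omega_T$ [Ko86, 7.6]. With Grauert--Riemenschneider vanishing this gives
$$R^1\varphi_*(\pi_*\omega_{\widetilde W})=\omega_T .$$
By the claim, the support of the cokernel of $\pi_*\omega_{\widetilde W}\to\omega_W$ meets $\varphi^{-1}([l])$ in a finite set. Hence $\omega_T\to R^1\varphi_*\omega_W$ is onto near $[l]$. The top direct image commutes with base change, so
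$$1+h(l)=h^0(\sO_{f^{-1}(l)})=h^1(\omega_{f^{-1}(l)})\leq1 .$$ \qed

\begin{corollary} Let $n=3$. Then $\sE$ is very ample if and only if the general line has connected preimage and $\sE$ is ample on the special lines contained in the branch locus.
\end{corollary}

\proof The conditions are clearly necessary. Conversely, (3.3) takes care of the free lines. A line not contained in the branch locus has reduced preimage, which is connected by (3.3). So $h(l)=0$ for all $l$, and (2.3) applies. \qed

\begin{lemma} Let $n\geq4$. If $\delta=4,5$, all lines are ordinary. If $\delta=3$ and $l$ is degenerate, there are coordinates $x_0,\dots,x_3$, $u=(u_1,\dots,u_{n-2})$ such that $l=\{x_2=x_3=u=0\}$ and $Y$ has the equation
$$F=x_0^2x_2+x_1^2x_3+\lambda(x_0,x_1)\,u_1^2+c(u)+F',\qquad F'\in(x_2,x_3)\cdot(x_2,x_3,u).$$
Here $\lambda$ is a linear form, possibly zero. The cubic $\lambda u_1^2+c(u)$ is not divisible by the square of a linear form in $u$.
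\end{lemma}

\proof Let $l$ be a special line.

(I) $\delta=4$. Write $Y=\{(x,x)=(x,Ax)=0\}$, where $A$ is diagonal in an orthonormal basis and has distinct eigenvalues $\lambda_i$. Let $l=\bP(L)$ and $M=L+AL$. The tangent space of $e^{-1}(y)$ at $[l]$ is $M^\perp/L$, so $\dim M=3$. As $L$ contains no eigenvector, we can write $L=\langle a,Aa\rangle$ and $M=\langle a,Aa,A^2a\rangle$.

Take $y=(A-s)a$ with $s$ general. The scheme $e^{-1}(y)$ is given by $(v,v)=(v,(A-s)v)=0$ in $\bP(\langle y,Ay\rangle^\perp/y)$, and $[l]$ is the point $v=a$. The first quadric is smooth there, and the second is singular. So the quadratic part in question is the form $(v,(A-s)v)$ on $M^\perp/L$. On $M^\perp$ this form has the kernel
$$M^\perp\cap(A-s)^{-1}M=M^\perp\cap\big(L+\comp\,(A-s)^{-1}a\big).$$
This equals $L$, because $(a,(A-s)^{-1}a)=\sum a_i^2/(\lambda_i-s)\neq0$. The rank is thus $n-2\geq2$.

(II) $\delta=5$. Here $Y$ consists of the planes in $V=\comp^5$ which are isotropic for a space $\Omega$ of $2$-forms, with $\dim\Omega=6-n$. Since $Y$ is smooth, all non-zero forms in $\Omega$ have rank $4$. The line $l$ is a flag $V_1=\langle v_1\rangle\subset V_3=\langle v_1,v_2,v_3\rangle$, and $y=\langle v_1,v_2\rangle$. Near $[l]$ the lines through $y$ are given by
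$$a\,\omega(v_2,v_3)+\omega(v_1,b)+a\,\omega(v_2,b)=0\qquad(\omega\in\Omega),$$
where $a\in\comp$ and $b$ lies in a complement of $V_3$. As $l$ is special, some $\omega\neq0$ contributes no linear term. It has kernel $V_1$, it vanishes on $V_3$, and it identifies $V_3/V_1$ with $(V/V_3)^*$. Its equation is $a\,\omega(v_2,b)$, of rank $2$. This settles $n=5$, and for $n=6$ there are no special lines.

For $n=4$ let $\omega'$ complete $\omega$ to a basis. Then $\omega'(v_1,\cdot)\neq0$, since a pencil of $2$-forms on $V/V_1$ has a degenerate member. For general $y$, the forms $\omega(v_2,\cdot)$ and $\omega'(v_1,\cdot)$ on $V/V_3$ are independent. So $a$ and $\omega(v_2,b)$ are local coordinates on the smooth surface defined by $\omega'$, and the rank is again $2$.

(III) $\delta=3$. As in [CG72], the partial derivatives of $F$ restrict on the special line $l$ to a pencil of quadrics without base points, which we may take to be $\langle x_0^2,x_1^2\rangle$. Hence
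$$F=x_0^2x_2+x_1^2x_3+x_0q_0(u)+x_1q_1(u)+c(u)+F'$$
with $F'$ as stated. The line joining $y=(1,s,0,\dots,0)$ to $(0,1,x_2,x_3,u)$ lies on $Y$ when
$$x_2+s^2x_3=0,\qquad x_3+q_1+\dots=0,\qquad 2sx_3+q_0+sq_1+\dots=0 .$$
After eliminating $x_2,x_3$, the omitted terms have order at least $3$ in $u$, and the remaining equation has quadratic part $q_0-sq_1$. If this has rank at most $1$ for all $s$, then $q_0,q_1$ are multiples of one square $u_1^2$.

Finally, suppose that $\lambda u_1^2+c$ is divisible by the square of a linear form $m(u)$. Then $F=x_2F_2+x_3F_3+m^2F_4$. So $Y$ is singular along $x_2=x_3=m=F_2=F_3=0$, which is not empty in $\bP_{n+1}$ for $n\geq4$. \qed

\section{Degenerate lines on cubics}

Let $l$ be a degenerate line on a cubic of dimension $n\geq4$, with $F$ as in (3.5). We give $x_0,x_1$ the weight $0$, $x_2,x_3$ the weight $1$, and $u_3,\dots,u_{n-2}$ the weight $2/3$. The weights of $u_1,u_2$ depend on the case:
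$$\begin{array}{llll}
 & \mbox{case} & g & \mbox{weights of }u_1,u_2\\[2pt]
\mbox{(A)} & \lambda=0 & u_1^3+u_2^3 & 1/3,\ 1/3\\
\mbox{(B)} & \lambda\neq0,\ u_1\nmid c & \lambda u_1^2+u_2^3 & 1/2,\ 1/3\\
\mbox{(C)} & \lambda\neq0,\ u_1\mid c & \lambda u_1^2+u_1u_2^2\quad & 1/2,\ 1/4
\end{array}$$
After a linear change of the $u_i$ we have
$$F=F_0+(\mbox{terms of weight}>1),\qquad F_0=x_0^2x_2+x_1^2x_3+g .$$
Indeed, by the last assertion of (3.5), in case (A) the restriction of $c$ to a general $2$-plane has three distinct roots, and in case (C) the quadric $c/u_1$ is not divisible by $u_1$. Put $\kappa=4/3$ in case (A) and $\kappa=3/2$ otherwise.

\begin{notation}{\rm In (4.1)--(4.4) we work with an equation of this shape over an algebraically closed field $\bF$ of characteristic $p>1000$. Let $\sI$ be the ideal of $l$ in $Y$, let $\sI^{[p]}$ be generated by the $p$-th powers of its sections, and put $\sV=\sO_Y/\sI^{[p]}$. Set
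$$B=\bF[x_0,x_1,u]/(u_1^p,\dots,u_{n-2}^p),\qquad R=B[x_2,x_3]/(x_2^p,x_3^p).$$
These graded free $\bF[x_0,x_1]$-modules define bundles $\sB$ and $\sR$ on $l$, and $\sV=\sR/(F)$. Filter $\sV$ by the images of the sections of weight $\geq w$. The associated graded sheaf is $\sV_0=\sR/(F_0)$. To see this on $x_0=1$, note that $x_2\mapsto F$ defines a filtered automorphism of $\sR$ which induces $x_2\mapsto F_0$ on the graded sheaf; on $x_1=1$ use $x_3$.

So a non-zero section of $\sV(k)$ has a {\it weight} $w$, and its initial form is a non-zero section of $\sV_0(k)$ which is homogeneous of weight $w$.}
\end{notation}

\begin{lemma} Suppose that $\sV(k)$ has a non-zero section of weight $w$. Then there are an integer $t$ with $0\leq t<p$ and a non-zero $b\in B$, homogeneous of degree $k+t$ and of weight $w-t$, such that
$$g^ib\in(x_0,x_1)^{2i}B\qquad\mbox{for }0\leq i\leq t .$$
\end{lemma}

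\proof The derivation $\partial=x_1^2\,\partial/\partial x_2-x_0^2\,\partial/\partial x_3$ kills $F_0$. It maps $\sV_0(k)$ to $\sV_0(k+1)$ and lowers the weight by $1$. On $x_0\neq0$ we have $\sV_0=\sB[x_3]/(x_3^p)$, and similarly on $x_1\neq0$. So $\partial^p=0$, and the kernel of $\partial$ is $\sB$. For $0\leq t<p$ let $J_t\subset B$ be the ideal of all $\partial^t\sigma$, where $\sigma\in\bigoplus_kH^0(\sV_0(k))$ and $\partial^{t+1}\sigma=0$.

For such a $\sigma$, with $t\geq1$ and $b=\partial^t\sigma$, put
$$\sigma_2=x_2\partial\sigma-tx_1^2\sigma,\qquad\sigma_3=x_3\partial\sigma+tx_0^2\sigma .$$
The Leibniz rule gives $\partial^t\sigma_2=\partial^t\sigma_3=0$ and
$$x_0^2\,\partial^{t-1}\sigma_2+x_1^2\,\partial^{t-1}\sigma_3=(x_0^2x_2+x_1^2x_3)\,b=-gb .$$
Hence $gJ_t\subset(x_0^2,x_1^2)J_{t-1}$. Now take for $\sigma$ the initial form of the given section, and let $t$ be maximal with $\partial^t\sigma\neq0$. \qed

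We shall need the following known form of the strong Lefschetz property in two variables. The proof is the Wronskian argument of Mason and Stothers.

\begin{lemma} Let $P(\alpha,\beta)$ be a form of degree $m$ over a field of characteristic $p$, and let $i,r,s\geq1$. Suppose that $P\notin(\alpha^r,\beta^s)$ but $(\alpha+\beta)^iP\in(\alpha^r,\beta^s)$. Then $m+i\geq p$ or $2m+i\geq r+s-1$.
\end{lemma}

\proof Write $(\alpha+\beta)^iP=U+V$ with forms $U,V$ divisible by $\alpha^r,\beta^s$ respectively. They are linearly independent, since otherwise $\alpha^r$ or $\beta^s$ would divide $P$. If their degree $m+i$ is less than $p$, their Jacobian is therefore non-zero. It has degree $2(m+i)-2$ and is divisible by $\alpha^{r-1}\beta^{s-1}(\alpha+\beta)^{i-1}$. \qed

\begin{proposition} Let $k\leq p/100$, and let $w$ be the weight of a non-zero section of $\sV(k)$. Then
$$w\leq k\qquad\mbox{or}\qquad\kappa p-k-8\leq w\leq\kappa p+\tfrac23k+2 .$$
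\end{proposition}

\proof Take $t$ and $b$ as in (4.2). We use only the properties of $b$ listed there, and we allow $k$ to be negative. If $b$ involves no $u_i$ with $i\geq3$, we shall show that
$$w\leq k\qquad\mbox{or}\qquad\kappa p-k-8\leq w\leq\kappa p+k/3.\eqno(1)$$
This suffices. In general, pick a monomial in $u_3,\dots,u_{n-2}$, of degree $\nu$ say, which has a non-zero coefficient in $b$. That coefficient has the properties of (4.2), with $(k-\nu,\,w-\frac23\nu)$ in place of $(k,w)$. The second alternative of (1) then forces $k-\nu\geq-6$, and the proposition follows.

So let $b$ involve only $x_0,x_1,u_1,u_2$, and let $\omega=w-t$ be its weight. We regard $g^ib$ as a truncated polynomial in $u_1,u_2$ over the field $\bF(x_0,x_1)$. By (4.2),
$$\mbox{every monomial of }g^ib\mbox{ has degree}\leq k+t+i\mbox{ in }u\qquad(0\leq i\leq t).\eqno(2)$$

(I) {\it Case} (A). Let $j\geq1$ be minimal with $g^jb=0$. If $t<j$, then (2) for $i=t$ gives $3\omega+t\leq k$, so $w\leq k$. If $j\leq t$, then (2) for $i=j-1$ gives
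$$3\omega+2j\leq k+t+2 .$$
Write $b$ as a sum of terms $u_1^{\epsilon_1}u_2^{\epsilon_2}P(u_1^3,u_2^3)$ with $0\leq\epsilon_1,\epsilon_2\leq2$. Apply (4.3) to a non-zero term, where $\deg P\leq\omega$ and $r,s\geq(p-2)/3$. We get $2\omega+j\geq2p/3-3$. The two inequalities yield $w=\omega+t\geq4p/3-k-8$. Also $3\omega\leq k+t$ by (2) for $i=0$, so $w\leq4p/3+k/3$.

(II) {\it Cases} (B) {\it and} (C). Write $g=\lambda u_1^2+\mu$, and let $a$ be the weight of $u_2$. If $g^ib\neq0$, it has a unique monomial $u_1^{y_i}u_2^{v_i}$ of highest degree in $u$. This {\it top monomial} is also the one with the smallest exponent of $u_1$. If its product with $\mu$ is non-zero in $B$, this product is the top monomial of $g^{i+1}b$. Since $y_i/2+av_i=\omega+i$, we can rewrite (2) as
$$2\omega+i+(1-2a)v_i\leq k+t .\eqno(3)$$

We claim that $v_i<p-3$ whenever $i\leq t$ and $g^ib\neq0$. If not, let $j\leq t$ be the largest index with $v_j\geq p-3$. Then
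$$\omega+j\geq a(p-3),\qquad2\omega+j\leq k+t-(1-2a)(p-3).\eqno(4)$$
In particular $j<t$.

In case (B), (4) gives $2\omega+j\leq k+2p/3$. We can write $b=u_1^{\epsilon_1}u_2^{\epsilon_2}P(\lambda u_1^2,u_2^3)$ with $\epsilon_1\leq1$, $\epsilon_2\leq2$ and $\deg P\leq\omega$. If $g^{j+1}b=0$, then (4.3), with $r\geq(p-1)/2$ and $s\geq(p-2)/3$, gives $2\omega+j+1\geq5p/6-3$, which is too large. So $g^{j+1}b\neq0$. By the maximality of $j$, the top monomial then survives multiplication by $\mu$ all the way to $i=t$. There (2) reads $3(\omega+t)-y_t/2\leq k+2t$, whence $t\leq k+p/2$. But (4) gives $t\geq2(p-3)/3-k$, a contradiction.

In case (C), (4) gives $2\omega+j\leq k+(p+1)/2$. Write $b=u_2^\epsilon P(\alpha,\beta)$ with $\alpha=\lambda u_1$, $\beta=u_2^2$, $\epsilon\leq1$ and $m=\deg P\leq2\omega$. Then
$$g^{j+1}b=u_1^{j+1}u_2^\epsilon(\alpha+\beta)^{j+1}P .$$
Let $y=\lceil0.55\,p\rceil$, and suppose that $g^{j+1}b\in u_1^yB$. Then $(\alpha+\beta)^{j+1}P\in(\alpha^r,\beta^s)$ with $r=y-j-1$ and $s=\lceil(p-\epsilon)/2\rceil$. Since $r>m$ and $b\neq0$, we have $P\notin(\alpha^r,\beta^s)$. Also $m+j+1<p$. So (4.3) gives
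$$y\leq2(m+j+1)-s+1\leq p/2+2k+5,$$
which is false. Thus $g^{j+1}b\neq0$ and $y_{j+1}<0.55\,p$. Put $\nu=\lfloor0.4\,p\rfloor$. By (4) we have $j+1+\nu\leq t$. The top monomial of $g^{j+1}b$ survives $\nu$ multiplications by $\mu=u_1u_2^2$: the exponent of $u_1$ stays below $p-1$, and that of $u_2$ stays below $p-3$ by the maximality of $j$. So $v_{j+1+\nu}\geq2\nu$. Now (3) and (4) give $(p-3)/4+2\nu\leq k+t\leq1.01\,p$, a contradiction. The claim is proved.

If the top monomial of $b$ survives $t$ multiplications by $\mu$, then (2) gives $y_0+v_0+t\leq k$, so $w\leq k$. By the claim, the only other possibility is that we are in case (C) and reach $y_i=p-1$ for some $i<t$. Then $y_0=p-1-i$ and $v_i=v_0+2i$, and (2) becomes
$$(p-1-t)+i+v_0\leq k .$$
The three summands are non-negative, and
$$w=\tfrac32(p-1)-(p-1-t)-i/2+v_0/4 .$$
So the second alternative of (1) holds. \qed

We now return to the complex numbers.

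\begin{theorem} Let $Y$ be a del Pezzo manifold with $b_2=1$, dimension $n\geq4$ and degree $\delta\geq3$. Then for every covering $f:X\to Y$ the bundle $\sE$ is very ample, and it separates every subscheme of length $2$.
\end{theorem}

\proof By (2.3) it suffices to show $h(l)=0$ for all lines. By (3.1), (3.3) and (3.5), we may assume that $l$ is a degenerate line on a cubic, and we know that $f^{-1}(l)$ is connected. Suppose $h(l)\neq0$. Then there is a non-zero nilpotent function $z$ on $f^{-1}(l)$. Multiplication by $z$ is a nilpotent endomorphism of a bundle of rank $d$ on $l$, so $z^d=0$.

Choose $N\geq0$ and an embedding of $f_*\sO_X$ as a subbundle of a direct sum of copies of $\sO_Y(N)$. Put $m=5N+31$. Spread all these data out over a finitely generated $\mathbb Z$-algebra, and specialize to a geometric point of characteristic $p$ with
$$p\geq100(N+m),\qquad\lfloor p/d\rfloor>m .$$
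We can do this so that $X$ and $Y$ stay smooth, $f$ stays finite and flat, the embedding stays a subbundle, $z$ stays non-zero, and $F$ keeps its shape. We retain the notation.

The $p$-th powers of local lifts of $z$ glue to a section $z^p$ of $f_*\sO_X\otimes\sV$. It lies in $\sI^{\lfloor p/d\rfloor}(f_*\sO_X\otimes\sV)$, because $z^d=0$.

We claim that $x_2^mz^p\neq0$. Let $\xi$ be a generic point of $f^{-1}(l)$ at which $z\neq0$. It lies over the generic point $\eta$ of $l$. Write $\sO_\xi$ for the local ring of $X$ at $\xi$, with maximal ideal $\gm$. As $\sO_\xi/\sI\sO_\xi$ has length at most $d$, we have $\gm^d\subset\sI\sO_\xi$. The Frobenius map of the regular ring $\sO_\xi$ is flat [Ku69], so
$$(\sI^{[p]}\sO_\xi:z^p)=(\sI\sO_\xi:z)^{[p]}\subset\gm^p\subset\sI^{\lfloor p/d\rfloor}\sO_\xi .$$
If $x_2^mz^p=0$, faithful flatness over $\sO_{Y,\eta}$ shows that $x_2^m$ vanishes to order at least $\lfloor p/d\rfloor>m$ along $l$. But $x_2$ vanishes only to first order at $\eta$. This proves the claim.

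Hence some component $\sigma\in H^0(\sV(N))$ of $z^p$ satisfies $x_2^m\sigma\neq0$. Let $w$ and $w'$ be the weights of $\sigma$ and $x_2^m\sigma$. All generators of $\sI$ have weight at least $1/4$, so
$$w\geq\lfloor p/d\rfloor/4>N,\qquad w'\geq w+m>N+m .$$
Both sections therefore fall under the second alternative of (4.4), with $k=N$ and $k=N+m$ respectively. We obtain
$$\kappa p-N-8+m\leq w+m\leq w'\leq\kappa p+\tfrac23(N+m)+2,$$
that is $m\leq5N+30$. This contradicts the choice of $m$. \qed

\begin{corollary} In every dimension $n\geq4$ there are non-homogeneous Fano manifolds all of whose coverings have very ample bundle.
\end{corollary}

\proof Take any smooth cubic; its automorphism group is finite. \qed

\section{Topology and the ramification divisor}

In this section $f:X\to Y$ is a covering of degree $d$, with $\delta\geq3$. We assume either that $n\geq4$, or that $n=3$ and $\sE$ is ample on lines.

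\begin{corollary} The map $f^*:H^i(Y,\comp)\to H^i(X,\comp)$ is bijective for $i\leq n+1-d$.
\end{corollary}

\proof It is always injective. It is surjective in this range whenever $\sE$ is ample, by Lazarsfeld's argument [La80]; see [PS02, 3.3]. \qed

The next statement is known for coverings of projective spaces and quadrics [Ei82], [LPS89].

\begin{corollary} The ramification divisor of $f$ is very ample.
\end{corollary}

\proof The line bundle in question is $\omega_{X/Y}$. Let $\zeta\subset X$ have length $2$, and choose $Z\subset Y$ of length $2$ with $\zeta\subset X_Z=f^{-1}(Z)$. Since $\sE$ separates $Z$, the image of $H^0(X,\omega_{X/Y})$ in
$$H^0(X_Z,\omega_{X/Y})=H^0(\sO_Z)\oplus H^0(\sE_Z)$$
is the hyperplane $\comp\oplus H^0(\sE_Z)$. The dual of this space is $H^0(\sO_{X_Z}\otimes\omega_Z)$, and the equation of the hyperplane is $1\otimes\theta$, where $\theta$ is a non-zero functional on $H^0(\sO_Z)$ killing the constants. Such a $\theta$ generates $\omega_Z$. So no non-zero function on $X_Z$ annihilates $1\otimes\theta$.

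If $\omega_{X/Y}$ did not separate $\zeta$, then $1\otimes\theta$ would factor through the restriction to $\zeta$. It would then be annihilated by the ideal of $\zeta$ in $X_Z$. This ideal is non-zero, since $X_Z$ has length $2d>2$. \qed

\section{Further problems and remarks}

By (2.1)(2) and (4.5), a del Pezzo manifold with $b_2=1$ and $n\geq4$ has very ample $\sE_f$ for all coverings if and only if $\delta\geq3$. Two questions about del Pezzo manifolds are not settled here.

\begin{problem} Let $n=3$ and $\delta\geq3$. Is $\sE$ ample as soon as the general line has connected preimage?
\end{problem}

By (3.4), only the special lines in the branch locus are in doubt. On a threefold they are never ordinary, so (3.3) does not reach them.

\begin{problem} Let $\delta\leq2$. Is $\sE$ ample if it is ample on all lines? In which dimensions is it always ample?
\end{problem}

In these degrees $H$ is not very ample, and (2.1)(2) shows that no proof can proceed by separating all pairs of points.

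\end{document}
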